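# Bestvina–Feighn accessibility for CAT(0) cube complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bestvina and Feighn proved that the reduced actions of a finitely presented group on trees with small edge stabilizers have boundedly many orbits of edges. Beeker and Lazarovich proposed looking for an analogue for CAT(0) square complexes. We prove one in every dimension: in a reduced action with small hyperplane stabilizers, the number of orbits of hyperplanes is at most the dimension times a constant depending only on the group. No acylindricity or indecomposability is assumed. The proof describes the local structure of such actions and extracts small splittings from them.

## 1 Introduction

Accessibility theorems limit the size of the splittings of a group. Grushko's theorem does this for free splittings, and Dunwoody's theorem [Dun85] for splittings of finitely presented groups over finite subgroups. Bestvina and Feighn [BF91a] extended the bound to splittings over *small* subgroups, which for us are those containing no free group of rank two. Without a restriction on the edge groups there is no bound [BF91b].

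Since the work of Sageev [Sag95], actions on CAT(0) cube complexes have served as higher dimensional splittings. Beeker and Lazarovich [BL16] carried Dunwoody's patterns and resolutions over to this setting and bounded the size of a resolution in dimension two. They ended their introduction with the hope that the accessibility theorems, that of Bestvina and Feighn in particular, would have analogues for square complexes.

In [BL17] they bounded resolutions in all dimensions. Such a bound does not by itself count the hyperplanes of the given complex, since parallel tracks may map to hyperplanes with very different stabilizers. Following Delzant [Del99], they obtained a count for actions that are acylindrical with respect to a class of subgroups, provided that the group has no essential cubical action of that dimension with hyperplane stabilizers in the class. Here we treat small hyperplane stabilizers, with neither assumption.

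As for graphs of groups, we consider actions that are *cocompact* (there are finitely many orbits of cubes) and *without inversions* (an element preserving a cube fixes it pointwise). The complexes need not be locally finite, and the vertex stabilizers are arbitrary. A *free face* is a cube that is properly contained in exactly one cube.

**Definition.** Let $G$ act cocompactly and without inversions on a CAT(0) cube complex $X$. A halfspace $\mathfrak h$ is *redundant* if there is a halfspace $\mathfrak k\subset\mathfrak h$ such that:

- the hyperplanes $\hat{\mathfrak k}$ and $\hat{\mathfrak h}$ lie in different $G$-orbits;
- $\mathrm{Stab}(\mathfrak k)\le \mathrm{Stab}(\mathfrak h)$;
- every vertex of $\mathfrak h$ not adjacent to $\hat{\mathfrak h}$ lies in a $\mathrm{Stab}(\mathfrak h)$-translate of $\mathfrak k$.

The action is *reduced* if $X$ has no free faces and no redundant halfspaces.

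For a tree, the absence of free faces is minimality. A redundant halfspace corresponds to a vertex of valence two in the quotient, lying on two distinct edges, whose group equals one of the two edge groups. So for trees this is the notion of [BF91a].

In Section 3 we cut $X$ at its cut vertices into *blocks* and prove the following.

**Theorem 1.1.** *Let $G$ act cocompactly, without inversions and with small hyperplane stabilizers on a CAT(0) cube complex without free faces. Let $B$ be a block, with stabilizer $G_B$. If $\dim B=2$, then $B/G_B$ is a compact surface. If $\dim B\neq2$, then the stabilizer in $G_B$ of each vertex of $B$ is small.*

In Section 4 we construct small splittings from curves on these surfaces. In Section 5 we use them to prove the main result.

**Theorem A.** *Let $G$ be a finitely presented group. There is a constant $C$, depending only on $G$, such that every reduced action of $G$ on a $d$-dimensional CAT(0) cube complex with small hyperplane stabilizers has at most $Cd$ orbits of hyperplanes.*

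In Section 6 we show that in dimension two, as in dimension one, an action can always be made reduced.

**Corollary 1.2.** *Let a finitely presented group $G$ act cocompactly, without inversions and with small hyperplane stabilizers on a CAT(0) square complex. Equivariantly collapsing free faces and hyperplanes of redundant halfspaces, in any order, leads to a reduced action. This action has small hyperplane stabilizers, the same elliptic subgroups as the original one, and at most $2C$ orbits of hyperplanes.*

The idea of recognizing a surface in the quotient of a square complex is due to Fujiwara and Papasoglu [FP06], who used it for pairs of splittings over slender groups. In their setting the hyperplanes are lines. A small group can also act on a branching tree fixing an end, and then two difficulties appear. A simple closed curve on the surface need not give a small splitting, and the blocks can be glued along groups that are not small (Example 6.1).

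We overcome this by observing that branching hyperplanes are canonically oriented, and that curves respecting the orientations do give small splittings. A perturbation of the resulting flow produces enough such curves to separate the interior vertices of the surface. The theorem of [BF91a] is then applied to these splittings.

Two questions are not settled here. We do not treat actions with inversions. Also, in dimension three or more, collapsing a free face can destroy the CAT(0) property. We do not know whether a bound holds there under the weaker assumption that the complex and its hyperplanes are essential, which is the normalization provided by panel collapse [HT19]. Essentiality of the complex alone is not enough (Example 6.2).

## 2 Preliminaries

### 2.1 CAT(0) cube complexes

We refer to [BH99, Sag95, CS11] for background. All cube complexes are finite dimensional and carry the CAT(0) metric, which is complete. Their automorphisms are elliptic or hyperbolic [Bri99]. We write $G_x$ for the stabilizer of $x$.

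For a halfspace $\mathfrak h$, let $\partial\mathfrak h$ be the subcomplex spanned by the vertices of $\mathfrak h$ adjacent to $\hat{\mathfrak h}$. It is convex and isomorphic to $\hat{\mathfrak h}$. If an action is cocompact, so is the action of each hyperplane stabilizer on its hyperplane. If a complex has no free faces, neither do its hyperplanes.

**Lemma 2.1.** *In a CAT(0) cube complex without free faces, every halfspace $\mathfrak h$ contains points arbitrarily far from $\hat{\mathfrak h}$.*

*Proof.* Let $Q$ be a maximal cube crossed by $\hat{\mathfrak h}$, and let $F=Q\cap\partial\mathfrak h$. Since $F$ is not free, some edge $f\not\subset Q$ spans a cube with $F$. Links are flag and $Q$ is maximal, so $f$ does not span a square with the adjacent edge dual to $\hat{\mathfrak h}$. Hence $\mathfrak h$ properly contains a halfspace dual to $f$. Now iterate. ∎

Consider the equivalence relation on edges generated by lying in a common square. A *block* is the subcomplex spanned by an equivalence class. Since $X$ is simply connected, the components of $X\setminus\{v\}$ correspond to those of the link of $v$. Consequently:

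- links in a block are connected;
- a vertex is a cut vertex exactly when it lies in several blocks;
- the incidence graph of blocks and cut vertices is a tree.

Every hyperplane lies in a single block.

For an action without inversions, call a vertex $v$ a *peak* if $G_v$ fixes no edge at $v$. The stabilizer of a peak fixes no other point of $X\cup\partial_\infty X$. Otherwise it would fix a geodesic issuing from $v$, hence the first cube that this geodesic enters, and hence an edge at $v$.

### 2.2 Splittings over small subgroups

The class of small groups is closed under subgroups, extensions, directed unions and finite index overgroups.

Consider the decompositions of $G$ as a finite graph of groups with small edge groups, in which no edge with distinct endpoints has its group equal to that of an endpoint. Let $\gamma(G)\ge1$ be the supremum of their numbers of vertices. These decompositions are reduced in the sense of [BF91a], so we have the following.

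**Theorem 2.2** (Bestvina–Feighn [BF91a]). *If $G$ is finitely presented, then $\gamma(G)<\infty$.*

We use this in the following form.

**Lemma 2.3.** *A finite graph of groups decomposition of $G$ with small edge groups has a spanning forest with at most $\gamma(G)$ components, each with a root, such that the group of every non-root vertex equals the group of the edge leading from it towards the root.*

*Proof.* Among the rooted spanning forests with the last property, take one with the fewest components. Collapsing it gives a graph of groups whose vertex groups are those of the roots.

Suppose that an edge $\varepsilon$ joins distinct components $T$ and $T'$, and that its group is the whole group of $T$. Then all the inclusions along the path in $T$ from $\varepsilon$ to the root are equalities. We may reverse this path and attach $T$ to $T'$ by $\varepsilon$, which contradicts minimality. So the collapsed graph has at most $\gamma(G)$ vertices. ∎

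### 2.3 Actions of small groups

We need the following form of the Tits alternative. It is proved in [Fer18], building on [CS11, Theorem F].

**Theorem 2.4.** *A countable small group acting on a finite dimensional CAT(0) cube complex has a finite orbit in the Roller compactification, that is, in the set of ultrafilters on the halfspaces.*

All groups below are countable.

**Proposition 2.5.** *Let a small group $H$ act cocompactly on an $n$-dimensional CAT(0) cube complex $Y$ without free faces. Some finite index subgroup $H_0$ preserves an orientation of the edges and a colouring of the edges by $1,\dots,n$, both constant on parallelism classes, such that each vertex $v$ has exactly one outgoing edge of each colour. These edges span a cube $Q(v)$.*

*Let $\varphi_i(v)$ be the endpoint of the outgoing edge of colour $i$. Call a component of the union of the edges of colour $i$ an $i$-tree. Then:*

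1. *Each $\varphi_i$ is onto, and $\varphi_i(u)=\varphi_i(u')$ implies $u'\in H_0u$.*
2. *A nonempty $H_0$-invariant set of vertices that is closed under all the $\varphi_i$ contains every vertex.*
3. *For each $i$, either all $i$-trees are lines or none is.*
4. *The outgoing edge of colour $i$ at $v$ spans a square with every edge at $v$ of another colour.*

*Proof.* By Theorem 2.4, a finite index subgroup $H_0$ fixes an ultrafilter $\alpha$. Orient every edge towards $\alpha$. The outgoing edges at a vertex $v$ span a cube; let $o(v)$ be their number. Any two vertices have a common descendant, namely their median with $\alpha$.

We show by induction on the dimension that $o$ is constant, for any cocompact action fixing an ultrafilter on a complex without free faces. We may assume that $Y$ is not a point. It is then unbounded by Lemma 2.1, so $\alpha$ is not a vertex and $o\ge1$. By induction applied to a hyperplane $\hat{\mathfrak h}$, we have $o(v)=\dim\hat{\mathfrak h}+1$ at the initial vertex $v$ of every edge dual to $\hat{\mathfrak h}$.

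If $o(v)\ge2$ and $v\to w$ is an edge, then another outgoing edge at $v$ is parallel to an outgoing edge at $w$, so $o(w)=o(v)$. Thus the set $P=\{o\ge2\}$ is closed under taking descendants, and $o$ is constant on it.

Suppose that $P\neq\emptyset$ and $v\notin P$. The hyperplane dual to the outgoing edge at $v$ is a point. Every vertex on the same side of it as $v$ has $v$ as a descendant, so this halfspace misses $P$. Since $P$ is invariant, this contradicts Lemma 2.1 and cocompactness. Hence $o$ is constant. Every cube has a source vertex, so $o=n$.

An edge $v\to w$ determines a bijection between the outgoing edges at $v$ and those at $w$: parallel edges correspond, and $vw$ corresponds to the remaining edge. The two directed paths across a square give the same bijection. Since $Y$ is simply connected, we obtain the colouring. After passing to a further finite index subgroup, $H_0$ preserves it. The maps $\varphi_i$ commute.

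Let $F$ be the codimension one face of $Q(v)$ at $v$ that omits colour $i$. The cubes properly containing $F$ are $Q(v)$ and the $Q(u)$ with $\varphi_i(u)=v$. As $F$ is not free, $\varphi_i$ is onto. It therefore permutes the finite set of $H_0$-orbits of vertices, which gives (1).

It also follows that a set as in (2) is closed under taking preimages by the $\varphi_i$. This gives (2), since $Y$ is connected.

For $j\ne i$, the map $\varphi_j$ sends distinct edges of colour $i$ ending at $v$ to distinct edges of colour $i$ ending at $\varphi_j(v)$. So (2) applies to the set of vertices whose $i$-tree is not a line, giving (3).

Finally, an incoming edge $u\to v$ of colour $j\neq i$ lies in $Q(u)$, and so does the outgoing edge of colour $i$ at $v$. This gives (4). ∎

## 3 Blocks

In Sections 3, 4 and 5, the group $G$ acts cocompactly, without inversions and with small hyperplane stabilizers on a CAT(0) cube complex $X$ of dimension $d\ge1$ without free faces. In particular, edge stabilizers are small.

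### 3.1 Threads and sides

Proposition 2.5 applies to every hyperplane $\hat{\mathfrak h}$, with $H=\mathrm{Stab}(\mathfrak h)$. So all maximal cubes crossed by $\hat{\mathfrak h}$ have the same dimension, and hence so do all maximal cubes of a block.

Let $B$ be a block of dimension $m\geq2$. It is unbounded, because its hyperplanes are. Call its $m$-cubes *chambers* and its $(m-1)$-cubes *panels*. A *gallery at $v$* is a sequence of chambers in which consecutive ones share a panel containing $v$. Any two chambers of $B$ containing $v$ are joined by a gallery at $v$. For chambers sharing an edge at $v$ this follows from Proposition 2.5(4), and the general case follows since the link of $v$ in $B$ is connected.

The intersection of the $m-1$ hyperplanes crossing a panel is a tree, which we call a *thread*. Its vertices correspond to panels and its edges to chambers. In each of these hyperplanes the thread is parallel to an $i$-tree for some $i$, and we say that it has colour $i$ there. Thus a thread has no leaves, and it is oriented towards an end fixed by a finite index subgroup of its stabilizer. This subgroup acts cocompactly on the thread.

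If the thread is not a line, there is only one such end, since two would span a line invariant under a cocompact group. In that case the orientation is independent of all choices, and we call the thread *directed*. These orientations are $G$-invariant.

The chambers containing a panel $F$ fall into two nonempty *sides*. If the thread of $F$ is a line, there are two chambers, one on each side. If it is directed, one side is the outgoing chamber and the other consists of all the incoming ones. This division is $G$-invariant. By Proposition 2.5(1), two chambers on the same side lie in the same $G_F$-orbit.

### 3.2 Flat vertices

**Definition 3.1.** A vertex $v$ is *flat in $B$* if the edges of $B$ at $v$ can be partitioned into classes $E_{\pm1},\dots,E_{\pm m}$ such that:

- **(F1)** Each chamber at $v$ has exactly one edge in each *pair* $E_i\cup E_{-i}$. Two chambers sharing a panel at $v$ lie on the same side of it if and only if their remaining edges at $v$ lie in the same class.
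- **(F2)** For each $i$, one of $E_i$ and $E_{-i}$ consists of a single edge.

By following galleries we see that (F1) determines the classes and their pairing. They are therefore respected by $G$.

**Lemma 3.2.** *Let $v$ be flat in $B$, and suppose that $E_{-i}=\{e\}$. Then $e$ spans a square with every edge of the other pairs, and $G_e$ is transitive on $E_i$.*

*Proof.* An edge of another pair lies in a panel that omits the $i$-th pair. One side of that panel is a chamber containing $e$. This proves the first claim.

Now choose a singleton class in every other pair. By the first claim and flagness, the chosen edges span a panel $F$, which spans a chamber with each edge of $E_i\cup E_{-i}$. If $|E_i|\ge2$, then $G_F$ is transitive on $E_i$ and fixes $e$. ∎

**Proposition 3.3.** *If $m\ge3$, then every vertex $v$ of $B$ is flat in $B$. In particular, $G_v\cap G_B$ is small.*

*Proof.* Let $L$ be the link of $v$ in $B$, and regard cubes at $v$ as simplices of $L$. Let $x$ be a vertex of $L$ and let $F*x$ be a chamber. There are three possibilities:

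- (i) the thread of $F$ is a line;
- (ii) it is directed and $F*x$ is outgoing;
- (iii) it is directed and $F*x$ is incoming.

In cases (i) and (iii), let $F*x'$ be the unique chamber on the other side of $F$.

We claim that the case, and the vertex $x'$, depend only on $x$. By following a gallery, it suffices to compare chambers $F*x$ and $F'*x$ that share a panel containing $x$. Since $m\ge3$, the simplices $F$ and $F'$ have a common vertex $y$. Both threads lie in the hyperplane dual to $y$, where both have the colour of $x$.

By Proposition 2.5(3), both threads are lines or both are directed. If they are lines, then $x'$ is the only other edge of that colour. If they are directed, the case depends only on whether $x$ is outgoing in this hyperplane, and if it is not, $x'$ is the outgoing edge of that colour. This proves the claim.

It follows that $\mathrm{lk}(x)\subset\mathrm{lk}(x')$ whenever $x'$ is defined. If $x$ has type (i), then so does $x'$, and $x''=x$. If $x$ has type (iii), then $x'$ has type (ii).

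Partition the vertices of $L$ into sets of two kinds. A set of the first kind is $\{x,x'\}$ with $x$ of type (i). A set of the second kind consists of a vertex $z$ of type (ii) and all $x$ with $x'=z$. By the inclusion of links, two vertices of the same set are not adjacent. If $F*x$ and $F*y$ are chambers, then $x$ and $y$ lie in the same set. Since chambers are joined by galleries, there are exactly $m$ sets, and each chamber meets each of them once.

Split a set of the first kind into two singletons, and a set of the second kind into $\{z\}$ and the rest. This gives (F1) and (F2). A finite index subgroup of $G_v\cap G_B$ preserves every class, so it fixes an edge and is small. ∎

### 3.3 Blocks of dimension two

Let $\dim B=2$. Panels are now edges, and threads are hyperplanes. Call an edge *directed* if its dual hyperplane is directed. Call an edge $e$ a *mirror* if $G_e$ exchanges its two sides. Mirrors are not directed.

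The group $G_e$ has one orbit of squares containing $e$ if $e$ is a mirror, and two otherwise. Since links in $B$ are connected, $\Sigma_B=B/G_B$ is a compact connected surface tiled by squares. Its boundary is the image of the mirrors. Together with Proposition 3.3, and the fact that a one-dimensional block is an edge, this proves Theorem 1.1.

Each directed edge of $\Sigma_B$ has a preferred crossing direction, from its incoming side to its outgoing side.

Let $\deg v$ be the number of corners of squares at a vertex $v$ of $\Sigma_B$. Put $\kappa(v)=4-\deg v$ at interior vertices and $\kappa(v)=2-\deg v$ at boundary vertices. Then $\kappa\le 3$, and counting cells gives
$$\sum_v\kappa(v)=4\chi(\Sigma_B).\tag{3.1}$$
A vertex of $B$, or its image in $\Sigma_B$, is *special* if it is a peak or a cut vertex of $X$.

**Lemma 3.4.** *If $v$ is not special, then $\kappa(v)\le0$. If moreover $\kappa(v)=0$, then $v$ is flat in $B$.*

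*Proof.* Let $L$ be the link of $v$. It is a graph of girth at least $4$, and $G_v$ fixes a vertex $e$ of $L$.

Suppose first that $L/G_v$ is a circle. Then $G_v$ preserves both sides of $e$, so it fixes a square $\sigma$ containing $e$. The circle lifts to a path starting at $e$. This path closes up, because $e$ is alone in its orbit, and so $\deg v\ge4$. If $\deg v=4$, the four orbits of vertices of $L$ satisfy (F1), and the two edges of $\sigma$ at $v$ give (F2).

Suppose now that $L/G_v$ is a path. The vertices of $L$ above its ends are mirrors, and have valence two. A mirror adjacent to $e$ would have both of its neighbours in the orbit of $e$, which is impossible. Hence $\deg v\ge2$, and if $\deg v=2$ then $e$ lies above an end of the path. In that case the middle orbit consists of the two neighbours $f_1,f_2$ of $e$, and every vertex of the third orbit $E$ is adjacent to both. The classes $\{e\},E$ and $\{f_1\},\{f_2\}$ show that $v$ is flat. ∎

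### 3.4 Hyperplanes with regular carriers

Call a vertex *regular* if it is not a cut vertex, its block has dimension at least two, and it is flat in that block. For a regular vertex $v\in\partial\mathfrak h$, let $N(v)$ be the class of the edge dual to $\hat{\mathfrak h}$, and let $S(v)$ be the other class of that pair.

**Lemma 3.5.** *Suppose that the action is reduced and that every vertex of $\partial\mathfrak h$ is regular. Then for every vertex $v\in\partial\mathfrak h$, each edge of $N(v)\cup S(v)$ is dual to a translate of $\hat{\mathfrak h}$.*

*Proof.* For $N(v)$ this follows from Lemma 3.2. For $S(v)$ we use two observations. Orient $\partial\mathfrak h\cong\hat{\mathfrak h}$ by Proposition 2.5.

(a) *If $vw$ is an edge of $\partial\mathfrak h$, then some edge of $S(v)$ is parallel to an edge of $S(w)$.* Indeed, take a panel in $\partial\mathfrak h$ containing $vw$, and a chamber on the side of it opposite to the chamber crossed by $\hat{\mathfrak h}$.

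(b) *If $v\in\partial\mathfrak h$ is regular and $|N(v)|=1$, then each outgoing edge of $\partial\mathfrak h$ at $v$ is alone in its class.* Indeed, by Lemma 3.2 the edges of $\partial\mathfrak h$ at $v$ are exactly those outside $N(v)\cup S(v)$. Their partition by colour and direction obeys the rule (F1) on the chambers crossed by $\hat{\mathfrak h}$, so it is their partition into classes. This uses regularity only at $v$.

*Case 1: $|N(v)|=1$ for all $v\in\partial\mathfrak h$.* The edges of $\mathfrak h$ leaving $\partial\mathfrak h$ at $v$ are then those of $S(v)$. By Lemma 3.2 and (a), the halfspaces that they enter, as $v$ varies, form a single $\mathrm{Stab}(\mathfrak h)$-orbit. Let $\mathfrak k\subset\mathfrak h$ be one of them. Every vertex of $\mathfrak h\setminus\partial\mathfrak h$ lies in one of these halfspaces, as one sees from a shortest path joining it to $\partial\mathfrak h$.

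A square containing an edge of $S(v)$ has its other edge at $v$ in $\partial\mathfrak h$. So every edge dual to $\hat{\mathfrak k}$ belongs to some $S(w)$. An element of $\mathrm{Stab}(\mathfrak k)$ therefore takes some $S(v)$ to some $S(w)$. It then takes $N(v)$ to $N(w)$, and so it preserves $\mathfrak h$. Since $\mathfrak h$ is not redundant, $\hat{\mathfrak k}$ is a translate of $\hat{\mathfrak h}$.

*Case 2: $|S(v)|\ge2$ for some $v$.* Then $|N(v)|=1$. By (b) and Lemma 3.2, the panel spanned by the outgoing edges of $\partial\mathfrak h$ at $v$ spans a chamber with every edge of $S(v)$. Hence $|S(w)|\ge2$ at every vertex $w$ of this panel. By Proposition 2.5(2), $|S(w)|\ge2$ throughout $\partial\mathfrak h$, and we are in Case 1.

*Case 3: $|S(v)|=1$ for all $v$.* By (a), these edges are dual to a single hyperplane. Let $\mathfrak k$ be its halfspace containing $\partial\mathfrak h$, so that $\partial\mathfrak h\subset\partial\mathfrak k$. By (b) applied to $\mathfrak k$, an outgoing edge of $\partial\mathfrak k$ at a vertex of $\partial\mathfrak h$ is alone in its class. By Lemma 3.2 it lies in $\partial\mathfrak h$.

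By Proposition 2.5(2), the $\mathrm{Stab}(\mathfrak k)$-translates of $\partial\mathfrak h$ contain all vertices of $\partial\mathfrak k$. So these vertices are regular, and Case 1 applies to $\mathfrak k$. It shows that $\hat{\mathfrak h}$ is a translate of $\hat{\mathfrak k}$. ∎

**Corollary 3.6.** *In a reduced action, at most $d$ orbits of hyperplanes have only regular vertices in their carriers.*

*Proof.* Let $\hat{\mathfrak h}$ be such a hyperplane, and let $W$ be the set of vertices adjacent to its translates. By Lemma 3.5 and (F1), every maximal cube with a vertex in $W$ is crossed by a translate of $\hat{\mathfrak h}$. All its vertices then lie in $W$. By connectedness, every maximal cube of $X$ is crossed by a translate of $\hat{\mathfrak h}$. A given cube is crossed by at most $d$ hyperplanes. ∎

## 4 Admissible patterns

From now on $G$ is generated by $r$ elements and $\gamma=\gamma(G)$ is finite. Put
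$$K=\gamma+r.$$
Blocks and peaks are always counted up to the action of $G$.

The space $X/G$ is obtained from the spaces $B/G_B$ by identifying vertices. Since $G$ surjects onto $\pi_1(X/G)$,
$$\sum_{\dim B=2}\dim H_1(\Sigma_B;\mathbb Z/2)\le r.\tag{4.1}$$

### 4.1 Tracks and their stabilizers

**Definition 4.1.** A *cut* is a subset of $X/G$ of one of the following kinds:

1. a two-sided oriented simple closed curve in the interior of some $\Sigma_B$, which crosses directed edges only in the preferred direction;
2. a properly embedded arc in some $\Sigma_B$, which crosses no directed edge;
3. the image of the sphere of radius $1/4$ in a block $B$ about a cut vertex $v\in B$, where $\dim B\ne2$.

Curves and arcs are required to miss the vertices and to be transverse to the edges. An *admissible pattern* is a finite set of disjoint cuts. A *track* is a component of the preimage of a cut in $X$.

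**Lemma 4.2.** *Let $\tau$ be a track. Then $G_\tau$ is small, and at most one peak $w$ of $X$ satisfies $G_w\le G_\tau$.*

*If $\tau$ lies above a closed curve, then it is either a circle covering the curve $n(\tau)$ times, or an infinite tree, in which case we put $n(\tau)=\infty$. If $n(\tau)=1$, there is no such peak.*

*Proof.* Suppose that $\tau$ lies above a closed curve, and lift the orientation. Whenever the curve crosses an edge, it enters a side consisting of one square. So each point of $\tau$ has a unique forward path. Since $\tau$ is connected, any two forward paths merge.

Choose $x_0\in\tau$, and let $x_1,x_2,\dots$ be the successive points of its forward path that have the same image as $x_0$. Choose $t\in G$ with $tx_0=x_1$. Uniqueness of forward paths gives
$$t\in G_\tau,\qquad tx_k=x_{k+1},\qquad G_{x_k}\le G_{x_{k+1}}.$$
Each $G_{x_k}$ fixes an edge. So $A=\bigcup_kG_{x_k}$ is small, and it is normalized by $t$. For $g\in G_\tau$, the forward paths of $x_0$ and $gx_0$ merge, so $gx_k=x_l$ for some $k,l$. Thus $G_\tau=\langle t\rangle A$ is small.

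If $t$ is hyperbolic, the $x_k$ converge to a point of $\partial_\infty X$. If $t$ is elliptic, they are bounded, and the continuous, strongly convex function $\limsup_k d(\cdot,x_k)^2$ has a unique minimum in $X$. In both cases the point obtained is fixed by $G_\tau$, because $t$ shifts the sequence and each element of $A$ fixes a tail of it. A peak $w$ with $G_w\le G_\tau$ must be this point.

Let $n=[G_\tau:A]$. If $n<\infty$, the sequence $(x_k)$ is periodic with least period $n$, and $A=G_{x_0}$. The forward path is then a $G_\tau$-invariant circle, so it is all of $\tau$. If $n=\infty$, the $x_k$ are distinct. Any cycle in $\tau$ would be oriented and would absorb all forward paths, so $\tau$ is an infinite tree. If $n=1$, then $G_\tau$ fixes $x_0$, which is not a vertex, and there is no peak.

Suppose next that $\tau$ lies above an arc. Every edge it meets lies in exactly two squares, so $\tau$ is a line or a circle. The group $G_\tau$ acts on it through a dihedral group, with kernel fixing an edge, so $G_\tau$ is small. If $\tau$ is bounded in $X$, then $G_\tau$ fixes a point of $X$, which is the only candidate for a peak. If $\tau$ is unbounded, a vertex stabilizer contained in $G_\tau$ contains no translation of $\tau$. It therefore fixes a point of $\tau$, and the vertex is not a peak.

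For a cut of the third kind, $G_\tau=G_v\cap G_B$ fixes $v$, and it is small by Theorem 1.1. ∎

### 4.2 Branches

Fix an admissible pattern. Its *regions* are the components of its complement in $X/G$. Its *pieces* are the components of its complement in the surfaces $\Sigma_B$.

Tracks are connected and two-sided, and $X$ is simply connected, so the tracks are dual to a $G$-tree. The quotient graph of groups has a vertex for each region and an edge for each cut. Its edge groups are small by Lemma 4.2.

Choose a rooted forest as in Lemma 2.3. There are at most $\gamma$ *root regions*. The graph has first Betti number at most $r$, so at most $K$ cuts lie outside the forest.

A *branch* is a component of the forest with the roots removed. Its *stem* is the cut that joins it to a root in the forest. A branch is *terminal* if no cut outside the forest is incident to it. Call a cut *active* if it lies outside the forest or is the stem of a non-terminal branch. Then
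$$\#\{\text{non-terminal branches}\}\le 2K,\qquad \#\{\text{active cuts}\}\le3K.\tag{4.2}$$

We regard a branch as an open subset $U$ of $X/G$. By Lemma 2.3, a component $\tilde U$ of its preimage is adjacent to exactly one track $\tau$ above the stem, and $\mathrm{Stab}(\tilde U)=G_\tau$. If $U$ is terminal, then $\tau$ is the whole frontier of $\tilde U$.

The *core* of a block $B$ is $B$ itself if $\dim B=2$. If $\dim B\ge3$, it is $B$ with the closed $1/4$-balls about the cut vertices removed.

**Lemma 4.3.** *Let $U$, $\tilde U$ and $\tau$ be as above.*

1. *$\tilde U$ contains at most one peak.*
2. *$\tilde U$ does not contain the core of a block of dimension at least two.*
3. *If $U$ is terminal, then $\tilde U$ contains no hyperplane. Consequently $\tau$ lies in a two-dimensional block, and $\tilde U$ lies in that block and contains no cut vertex.*
4. *If $U$ is terminal and $\tau$ is a circle, then $\tilde U$ meets only finitely many edges.*

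*Proof.* Vertices of $\tilde U$ have their stabilizers in $G_\tau$, so (1) follows from Lemma 4.2.

If $\tilde U$ contains the core of $B$, then $G_B\le G_\tau$. The track $\tau$ misses the core. So it is either the sphere about a vertex of $B$, or lies in a component of $X\setminus B$, which is attached to $B$ at a single vertex. In both cases $G_B$ fixes that vertex. This is impossible, since $G_B$ acts cocompactly on the unbounded complex $B$. This proves (2).

Let $U$ be terminal. By cocompactness, $\tilde U$ lies within bounded distance of $\tau$. If it contained a hyperplane, it would contain the halfspace of that hyperplane which misses $\tau$, contrary to Lemma 2.1. The rest of (3) follows, because there are hyperplanes on both sides of a track of the third kind, and in every block at a cut vertex.

In (4), the set $\tilde U$ is bounded. A point of $\tilde U$ in the interior of an edge lies on a bi-infinite geodesic parallel to the dual hyperplane. This geodesic meets $\tau$ in both directions. So the point lies in the smallest convex subcomplex containing $\tau$, which is finite. ∎

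Call a two-dimensional block *active* if $\Sigma_B$ contains an active cut. There are at most $3K$ active blocks.

If $B$ is not active and $\Sigma_B$ met a non-terminal branch, it would be contained in that branch, contrary to Lemma 4.3(2). So in an inactive block every cut lies in a terminal branch or is the stem of one. Removing these branches and their stems from $\Sigma_B$ leaves a single piece, the *central piece*, which lies in a root region.

### 4.3 Terminal branches

Let $\dim B=2$, and consider the terminal branches in $\Sigma_B$ whose stems are closed curves. Replace each by a disc with a cone point of order $n(\tau)$, where $\tau$ is a track above the stem and order $\infty$ means a puncture. Treat the boundary of $\Sigma_B$ as ordinary boundary.

Let $Q_B$ be the fundamental group of the resulting orbifold, and let $k_B$ be its number of cone points of order at least $2$. By Lemmas 4.2 and 4.3(1), the replaced branches contain at most $k_B$ peaks in total.

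**Lemma 4.4.** *We have $\sum_B\operatorname{rank}Q_B\le r$ and $k_B\le2\operatorname{rank}Q_B+2$.*

*Proof.* Let $X_0$ be obtained from $X$ by removing the preimages of all the replaced branches. Each removed component has connected frontier. So $X_0$ is connected, and by van Kampen's theorem $\pi_1X_0$ is normally generated by loops in the frontier tracks.

Let $Q$ be the quotient of $\pi_1(X_0/G)$ by the $n(\tau)$-th powers of those stems for which $n(\tau)<\infty$. By Lemma 4.2, loops in $X_0$ project to trivial elements of $Q$. Fix $x\in X_0$, and send $g\in G$ to the class of the projection of a path in $X_0$ from $x$ to $gx$. This is a well defined homomorphism $G\to Q$. It is onto, since paths lift.

The quotients of the blocks are glued only at vertices, so $Q$ is the free product of the $Q_B$ and another group. Grushko's theorem gives the first inequality.

The second is clear if $k_B\le2$. If $k_B$ is $3$ or $4$, it holds because $Q_B\neq1$. If $k_B\ge5$, the orbifold has Euler characteristic $\chi\le2-k_B/2<0$, so it is finitely covered by a surface. For a cover of degree $j$, the surface group has rank at least $1-j\chi$. Schreier's inequality then gives $\operatorname{rank}Q_B\ge1-\chi\ge k_B/2-1$. ∎

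## 5 Bounding the number of hyperplanes

In view of Theorem 2.2, Theorem A follows from the next statement.

**Theorem A′.** *Let $G$ be generated by $r$ elements. A reduced action of $G$ on a $d$-dimensional CAT(0) cube complex with small hyperplane stabilizers has at most $10^4\,d\,(\gamma(G)+r)$ orbits of hyperplanes.*

We first bound the numbers of blocks and peaks, using two different admissible patterns. This part does not use the absence of redundant halfspaces. The first pattern deals with mirrors.

**Lemma 5.1.** *At most $4K$ of the surfaces $\Sigma_B$ have boundary, and at most $16K$ peaks lie on mirrors.*

*Proof.* Let $\Lambda\subset\bigsqcup\Sigma_B$ be a thin regular neighbourhood of the union of the images of the hyperplanes dual to mirrors. It contains no vertex and meets no directed edge. It meets each boundary edge in one interval.

Take as cuts the components of the frontier of $\Lambda$, and add the following. For each boundary circle of $\Lambda$ that contains intervals $I_1,\dots,I_l$ of $\partial\Sigma_B$, in this cyclic order and with $l\geq1$, take a parallel closed curve in $\Lambda$. In the annulus between the two, take disjoint arcs from $I_1$ to $I_3,\dots,I_l$, running along the boundary circle in the same direction.

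The resulting pattern is admissible. Call a region *inner* if it lies in $\Lambda$, and *outer* otherwise. At most three of the cuts bounding an inner region are arcs.

By Lemma 4.3(3), no terminal branch contains the interior of a component of $\Lambda$. So a cut adjacent to an outer root region is never the stem of a terminal branch. Every such cut is therefore active.

If $\Sigma_B$ has boundary, then it contains cuts. So either $B$ is active, or its central piece is an inner root region. This gives at most $3K+\gamma\le4K$ surfaces with boundary.

We now count the peaks on mirrors according to their position.

- *In root regions.* Such a region is outer. Following the boundary of the surface from the peak in both directions, we reach two endpoints of arcs adjacent to the region, and these arcs are active. Different peaks give different endpoints. So there are at most $3K$ such peaks.
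- *In non-terminal branches.* There are at most $2K$, by (4.2) and Lemma 4.3(1).
- *In terminal branches whose stem is an arc.* The adjacent root is inner, so there are at most $3\gamma$.
- *In terminal branches whose stem is a closed curve.* These lie in surfaces with boundary. By Lemma 4.4 there are at most $2r+8K$.

The total is at most $16K$. ∎

The second pattern comes from perturbing the flow along the directed hyperplanes.

**Lemma 5.2.** *Each $\Sigma_B$ carries an admissible pattern of closed curves that crosses every directed edge, and in which a piece containing an interior vertex contains no other vertex. If $B$ has no directed edges, one can take a small circle about each interior vertex.*

*Proof.* The last statement is clear. In general, consider the dual graph of the tiling, with a vertex in each square and an edge across each interior edge. The images of the directed hyperplanes form an integral $1$-cycle $z_0$ in this graph. It crosses each directed edge once, in the preferred direction, and crosses no other edge.

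Number the interior vertices $v_1,\dots,v_c$. Let $D_j$ be the dual $2$-cell about $v_j$, with either orientation. Choose an integer $M>2c$ and put
$$z=Mz_0+\sum_{j=1}^c j\,\partial D_j .$$
The sum changes each coefficient by at most $2c$. So $z$ has a positive coefficient, in the preferred direction, across every directed edge.

On each interior edge $e$, mark $|z(e)|$ points, to be crossed in the direction given by $z$. Since $z$ is a cycle, each square has as many entry points as exit points. They can be joined in pairs by disjoint arcs, by repeatedly joining an entry to an adjacent exit. This gives a union $\mu$ of disjoint oriented simple closed curves. It is homologous to $z$ in the complement of the vertices and the boundary.

Modulo $M$, therefore, $\mu$ bounds a $2$-chain whose multiplicity is $\pm j$ at $v_j$ and $0$ near the boundary. Up to sign, the multiplicity of such a chain is constant on each component of $\Sigma_B\setminus\mu$. The residues $0,1,\dots,c$ are distinct up to sign modulo $M$. So $\mu$ separates each $v_j$ from all other vertices.

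Finally, replace each one-sided component of $\mu$ by the boundary of a thin neighbourhood of it, with the induced orientation. ∎

Let $b$ be the number of blocks of dimension at least two. Let $p$ be the number of peaks that are cut vertices or lie in two-dimensional blocks.

**Proposition 5.3.** *We have $b\le9K$ and $p\le38K$.*

*Proof.* Take the curves of Lemma 5.2 in every $\Sigma_B$, using small circles when there are no directed edges. Add all cuts of the third kind.

The core of a block of dimension at least three maps onto a region. By Lemma 4.3(2) this region is a root, so there are at most $\gamma$ such blocks.

Among the two-dimensional blocks:

- at most $4K$ have $\partial\Sigma_B\neq\emptyset$, by Lemma 5.1;
- at most $r$ give closed surfaces other than the sphere, by (4.1);
- at most $3K$ are active;
- at most $r$ have $Q_B\ne1$, by Lemma 4.4.

We claim that there are no others, which gives $b\le9K$.

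Suppose that $\Sigma_B$ is a sphere, that $B$ is inactive, and that $Q_B=1$. The total curvature in (3.1) is $8$, so by Lemma 3.4 there are at least three special vertices. The central piece contains at most one vertex. By Lemma 4.3, the remaining special vertices are peaks in distinct terminal branches, so $k_B\geq2$. Since $Q_B=1$, we must have $k_B=2$, and all cone orders are finite. In particular, the central piece contains a vertex $v$.

The tracks above the stems in $\Sigma_B$ are thus circles. By Lemma 4.3(4), every track in $B$ is finite, so by Lemma 4.2 every track in $B$ is a circle. If $B$ had a directed hyperplane, some directed edge would lie in at least three squares, and a track crossing it would not be a circle.

So $B$ has no directed edges, and the central piece is a small disc about $v$. Its complement is then a terminal branch containing the images of all hyperplanes of $B$. This contradicts Lemma 4.3(3) and proves the claim.

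Now consider a peak counted by $p$ that lies on no mirror. It is an interior vertex of every $\Sigma_B$ in which it appears, and it is surrounded by a cut of the third kind in every other block containing it. So its region contains no other vertex.

Hence at most $\gamma$ such peaks lie in root regions. At most $2K$ lie in non-terminal branches. The stems of terminal branches are closed curves, so by Lemma 4.4 at most $2r+2b$ lie in terminal branches. The total is at most $22K$, and Lemma 5.1 gives $p\le38K$. ∎

*Proof of Theorem A′.* We may assume that $\gamma(G)<\infty$ and that $X$ is not a point.

Let $\mathcal B$ be the quotient by $G$ of the tree of blocks and cut vertices. Its first Betti number is at most $r$. A one-dimensional block has valence two in $\mathcal B$. A cut vertex of valence one in $\mathcal B$ is a peak, since its stabilizer permutes its blocks transitively. So $\mathcal B$ has at most $p+b$ leaves, and
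$$\sum_{\operatorname{val}x\ge3}(\operatorname{val}x-2)\le2r+p+b.$$

Call a vertex of $\mathcal B$ *marked* if it is a peak, is a block of dimension at least two, or has valence at least three. The sum $q$ of the valences of the marked vertices satisfies
$$q\le3(2r+p+b)+2(p+b)\le241K.$$
In particular, there are at most $q$ orbits of pairs $(B,v)$ with $\dim B\ge2$ and $v\in B$ a cut vertex. We divide the hyperplanes into four families.

*Hyperplanes in one-dimensional blocks.* Suppose that an unmarked cut vertex $v$ lies only in one-dimensional blocks. Then $G_v$ fixes one edge $e$ at $v$ and is transitive on the others. The halfspace dual to $e$ that contains $v$ is not redundant, so all these edges lie in one $G$-orbit. In that case $\mathcal B$ is a cycle of length two, and $X$ has a single orbit of hyperplanes.

Otherwise, every one-dimensional block is joined in $\mathcal B$ to a marked vertex, either directly or through a cut vertex of valence two. There are then at most $q$ such blocks. So this family has at most $q+1$ orbits.

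*Hyperplanes with only regular vertices in their carriers.* By Corollary 3.6, there are at most $d$ orbits.

*Other hyperplanes in blocks of dimension at least three.* By Proposition 3.3, each is dual to an edge at a cut vertex. By Lemma 3.2, the edges of one class lie in one orbit, so each pair $(B,v)$ accounts for at most $2d$ orbits. This gives at most $2dq$ orbits.

*Other hyperplanes in two-dimensional blocks.* Call a vertex of $\bigsqcup\Sigma_B$ *singular* if it is special or has $\kappa\ne0$. By Lemma 3.4, each hyperplane of this family is dual to an edge at a singular vertex.

There are at most $p+q$ special vertices, and each satisfies $\deg\le4-\kappa\le16-5\kappa$. The other singular vertices have $\kappa\le-1$, so they satisfy $\deg\le-5\kappa$. By (3.1) and (4.1),
$$\sum_{v\text{ singular}}\deg v\le16(p+q)-20\sum_B\chi(\Sigma_B)\le16(p+q)+20r.$$
A vertex $v$ lies on at most $2\deg v$ edges. This gives at most $32(p+q)+40r$ orbits.

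Altogether, the number of orbits of hyperplanes is at most
$$(q+1)+d+2dq+32(p+q)+40r\le10^4\,dK.\qquad∎$$

## 6 Actions on square complexes

### 6.1 Reducing an action

*Proof of Corollary 1.2.* Each move decreases the number of orbits of edges, so the process stops. By Theorem A, it suffices to show that each move preserves the hypotheses and the elliptic subgroups.

Let $F$ be a free face of a cube $Q$. An element taking $F$ to a face of $Q$ preserves $Q$, and so fixes it. Hence removing the interiors of all translates of $F$ and $Q$ is an equivariant deformation retraction. Links are replaced by subgraphs, so the new square complex is CAT(0). Its hyperplanes are contained in the old ones, so their stabilizers are small.

Now let $\mathfrak h$ be redundant, with $\mathfrak k$ as in the definition. Let $X\to X'$ collapse the edges dual to translates of $\hat{\mathfrak h}$. The complex $X'$ is CAT(0), its hyperplanes are the remaining hyperplanes of $X$, and preimages of cubes are convex [CS11].

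An edge whose dual hyperplane is a translate of $\hat{\mathfrak h}$ contained in $\mathfrak h$ has an endpoint outside $\partial\mathfrak h$. It therefore lies in a $\mathrm{Stab}(\mathfrak h)$-translate of $\mathfrak k$, and is separated from $\hat{\mathfrak h}$ by an uncollapsed hyperplane. So the preimage of a vertex is not crossed by a chain of three nested hyperplanes, and it is bounded. It follows that $X$ and $X'$ have the same elliptic subgroups.

Finally, suppose that $g$ preserves a cube $Q'$ of $X'$. Intersect the preimage of $Q'$ with all the hyperplanes that cross $Q'$. This gives a nonempty, bounded, convex, $g$-invariant set, in which $g$ fixes a point. So $g$ fixes a cube of $X$ crossed by these hyperplanes. It therefore preserves each of their halfspaces and fixes $Q'$ pointwise. Thus the new action has no inversions. ∎

For an action on a square complex that is not cocompact, one can first pass to the fine resolution of [BL16]. The resolution is cocompact and maps combinatorially and equivariantly to the given complex. It inherits small hyperplane stabilizers and the absence of inversions, so Corollary 1.2 applies to it.

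### 6.2 Examples

**Example 6.1.** The group $H=BS(1,2)$ acts on the trivalent tree $T$ fixing an end. Remove the vertices from $T\times T$, pass to the universal cover, and take the completion. The result is a square complex $X$ whose links are trivalent trees, so it is CAT(0) and has no free faces.

Let $G$ be the group of all lifts of elements of $H\times H$. It is the fundamental group of a finite graph of groups isomorphic to $\mathbb Z^2$, so it is finitely presented. Hyperplane stabilizers are isomorphic to $H\times\mathbb Z$, and $X/G$ is a torus. However, $X$ branches along every edge, and each vertex stabilizer contains the free group $\pi_1(K_{3,3})$.

The double of $G$ along a vertex stabilizer acts on a tree of copies of $X$. This action has small hyperplane stabilizers, but the tree of blocks does not have small edge stabilizers.

**Example 6.2.** Free faces cannot be allowed in Theorem A, even if every halfspace contains points arbitrarily far from its hyperplane.

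Fix $k\geq1$, and take a vertex for each residue class modulo $5^j$, for $0\le j\le k$. Around each vertex with $j<k$, arrange five squares in a cycle. Identify their far corners with its five subclasses modulo $5^{j+1}$, in their natural cyclic order. The group $\langle a\rangle\cong\mathbb Z$ acts on this complex by addition.

Use copies of the complex to replace the vertices of type $\langle a\rangle$ in the Bass–Serre tree of $\langle a\rangle*\langle b\rangle$, attaching the edge $a^i$ at the class of $i$ modulo $5^k$. The free group of rank two acts on the resulting CAT(0) square complex cocompactly and without inversions. Hyperplane stabilizers are cyclic, and there are $k+1$ orbits of hyperplanes.

For each halfspace $\mathfrak h$, the edges of $\mathfrak h$ leaving $\partial\mathfrak h$ are dual to at least two $\mathrm{Stab}(\mathfrak h)$-orbits of hyperplanes. So no halfspace is redundant.
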